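# Products of two double cosets that cover a compact Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a symmetric subgroup of a compact, simple, simply connected Lie group $G$. We give a necessary and sufficient condition for $KxKyK=G$. We put it in closed form for all classical symmetric spaces and for eleven of the twelve exceptional ones. The main tool is a convexity theorem for triangles in $G/K$.

## 1. Results

Let $G$ be compact, simple and simply connected, let $\theta$ be an automorphism of order two, and put $K=G^\theta$ and $M=G/K$, with base point $o$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Choose a maximal abelian $\mathfrak a\subset\mathfrak p$ and a Cartan subalgebra $\mathfrak t\supset\mathfrak a$. Roots are normalized so that $\operatorname{ad}H$ has eigenvalues $i\alpha(H)$. Let $\Sigma$ be the restricted root system and $W$ its Weyl group. For compatible positive systems, the closed alcoves are
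$$\mathcal A_G=\{X\in\mathfrak t:0\le\alpha(X)\le1\text{ for all roots }\alpha>0\},\qquad \mathcal A=\mathcal A_G\cap\mathfrak a .$$

Let $C_X$ be the conjugacy class of $\exp(2\pi X)$, and let $D_X=K\exp(\pi X)K$. Then $\mathcal A_G$ parametrizes the conjugacy classes and $\mathcal A$ the double cosets [H]. Write $X\sim Y$ if $D_X=D_Y$; this is conjugacy under the affine Weyl group of $\Sigma$. Let $\Omega$ be the stabilizer of $\mathcal A$ in the extended affine Weyl group.

If $KxKyK=G$, then $KyK=Kx^{-1}K$. So the solutions are exactly the pairs $x\in D_X$, $y\in D_{-X}$ with $X$ in
$$\mathcal B=\{X\in\mathcal A: D_XD_{-X}=G\}.$$

Define $d(go,ho)\in\mathcal A$ by $g^{-1}h\in D_{d(go,ho)}$. Then $d(b,a)=d(a,b)^*$, where $X^*=-w_0X$ and $w_0\in W$ is the longest element. Put
$$\mathcal P(M)=\{(d(a,b),d(b,c),d(c,a)):a,b,c\in M\},$$
$$\mathcal P(G)=\{(X_1,X_2,X_3)\in\mathcal A_G^3:1\in C_{X_1}C_{X_2}C_{X_3}\}.$$

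### Previous results

Pawlowski [P] posed the problem of determining $\mathcal B$. He proved that $\mathcal B$ lies in the fixed set $\mathcal A^\Omega$. He proved equality for $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$, where $\mathcal A^\Omega$ is the barycentre, and for $SU(2n)/S(U(n)\times U(n))$. He showed that equality fails for $Sp(2)/U(2)$ and stated the answer there without a full proof. The remaining cases, including the other complex Grassmannians, were left open.

Meinrenken and Woodward [MW] proved that $\mathcal P(G)$ is a convex polytope. Teleman and Woodward [TW, Theorem 1.1] proved that it is cut out of $\mathcal A_G^3$ by the finitely many inequalities
$$\langle w_1\omega_P,X_1\rangle+\langle w_2\omega_P,X_2\rangle+\langle w_3\omega_P,X_3\rangle\le k.\tag{1}$$
Here $P\subset G_{\mathbb C}$ is a maximal parabolic with fundamental weight $\omega_P$, and the degree $k$ Gromov–Witten invariant $n_k(w_1,w_2,w_3)$ of $G_{\mathbb C}/P$ equals $1$.

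Pawlowski [P, §3] suggested that $\mathcal P(M)$ is a slice of $\mathcal P(G)$. Falbel and Wentworth [FW] proved this for $SU(n)/SO(n)$. Schaffhauser [S] proved a real convexity theorem of this kind for split pairs ($\mathfrak a=\mathfrak t$) and conjectured an extension to all pairs. The additive analogue is due to O'Shea and Sjamaar [OS].

### New results

**Theorem A.** For every $(G,K)$ we have $\mathcal P(M)=\mathcal P(G)\cap\mathcal A^3$. Consequently $\mathcal B$ is the convex polytope of those $X\in\mathcal A$ for which $(X,X^*,v)$ satisfies (1) for every vertex $v$ of $\mathcal A$.

For the closed forms we use the standard coordinates, in which classical roots are among $\pm x_i\pm x_j,\ \pm x_i,\ \pm2x_i$. For $p\ge1$ and $m\ge0$, let $Q_{p,m}$ be the set of $\frac12\ge x_1\ge\dots\ge x_p\ge0$ such that
$$x_i+x_j\ge\tfrac12\ \text{ if } i+j=p+1,\qquad x_i+x_j\le\tfrac12\ \text{ if } i+j=p+m+1.$$
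The case $i=j$ is included. For $F_4$ put $\ell_\pm=x_1\pm(x_2+x_3+x_4)$, and take simple roots $x_2-x_3,\ x_3-x_4,\ x_4,\ \ell_-/2$. For $G_2$ let $\alpha,\beta$ be the short and long simple roots. For $E_6$ and $E_7$ we use Bourbaki's numbering.

**Theorem B.** A point $X\in\mathcal A$ lies in $\mathcal B$ if and only if it satisfies the condition in the table.

| Type | $\Sigma$ | Condition |
|---|---|---|
| AI, AII, EIV | $A_r$ | $X$ is the barycentre |
| AIII, CII: $p$-planes in $\mathbb C^{2p+m}$, $\mathbb H^{2p+m}$ | $C_p$, $BC_p$ | $X\in Q_{p,m}$ |
| BDI: oriented $p$-planes in $\mathbb R^{2p+m}$ | $D_p$, $B_p$ | $X\in Q_{p,m}$ and $x_1=\frac12$ |
| DIII: $SO(2n)/U(n)$, $n=2p+m$, $m\in\{0,1\}$ | $C_p$, $BC_p$ | $X\in Q_{p,m}$ |
| CI: $Sp(n)/U(n)$ | $C_n$ | $X\in Q_{n,0}$ and $x_{\lceil n/2\rceil}\le\frac38$ |
| EI, EVII | $E_6$, $C_3$ | $X\in\mathcal A^\Omega$ |
| EV | $E_7$ | $X\in\mathcal A^\Omega$ and $\alpha_7(X)\le\frac14$ |
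| EIII | $BC_2$ | $x_1+x_2\ge\frac12$ |
| FII | $BC_1$ | $x_1\ge\frac14$ |
| G | $G_2$ | $(2\alpha+\beta)(X)\ge\frac13$ and $(3\alpha+\beta)(X)\le\frac34$ |
| EVI, EIX | $F_4$ | $x_1\ge\frac12$, $\ell_+\ge\frac23$ |
| EII | $F_4$ | $x_1\ge\frac12$, $\ell_+\ge\frac23$, $\ell_-\le\frac23$, $x_1-x_2\le\frac34$ |
| FI | $F_4$ | $x_1\ge\frac12$, $\ell_+\ge\frac23$, $\ell_-\le\frac12$, $x_1-x_2\le\frac23$ |

The cases AI, AII, and AIII with $m=0$ are Pawlowski's. The only type missing from the table is EVIII, the split pair of type $E_8$. Theorem A covers it, but I have not reduced its inequalities to a short list. Groups that are not simply connected are not treated.

The AIII row completes the classification for $SU(n)$. In terms of the singular values $\sigma_i=\cos\pi x_{p+1-i}$, it reads as follows.

**Corollary C.** Let $K=S(U(p)\times U(n-p))$ with $p\le n/2$. Then $KUKVK=SU(n)$ if and only if the upper left $p\times p$ corners of $U$ and $V$ have the same singular values $\sigma_1\ge\dots\ge\sigma_p$, and
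$$\sigma_i^2+\sigma_j^2\le1\ \text{ if } i+j=p+1,\qquad \sigma_i^2+\sigma_j^2\ge1\ \text{ if } i+j=3p+1-n.$$

By Theorem A, $C_XC_Y=G$ holds exactly when $Y=X^*$ and $X\in\mathcal B$ for the split pair of $G$. So the table also lists all pairs of conjugacy classes with product $G$, for every $G\ne E_8$. For $SU(2)$, with any number of classes, see [JM].

## 2. Proof of Theorem A

We use two known results about bundles on a compact Riemann surface.

* **Faltings [F].** A holomorphic vector bundle $V$ is semistable if and only if $H^0(V\otimes F)=H^1(V\otimes F)=0$ for some nonzero vector bundle $F$.
* **Råde [R], Daskalopoulos [D].** For a compact structure group, the Yang–Mills flow exists uniquely for all time and converges in the Sobolev space $H^1$ to a Yang–Mills connection. If the initial connection is unitary and defines a semistable bundle of degree zero, the limit is flat.

The passage to equivariant bundles follows [TW]. The use of the flow in the presence of a real structure follows [LS].

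Let $\hat G=G\rtimes\langle\theta\rangle$. The map $a=go\mapsto s_a=g\theta g^{-1}$ identifies $M$ with the $G$-conjugacy class of $\theta$. Since $s_{\exp(\pi X)o}=\exp(2\pi X)\theta$, we have $s_bs_a\in C_{d(a,b)}$. Also $(s_as_c)(s_cs_b)(s_bs_a)=1$, and conjugacy classes commute as sets. Hence $\mathcal P(M)\subset\mathcal P(G)$.

Conversely, let $(X_1,X_2,X_3)\in\mathcal P(G)\cap\mathcal A^3$. This intersection is a rational polytope by (1), and $\mathcal P(M)$ is compact. So we may assume that the $X_i$ are rational. Choose $g_i\in C_{X_i}$ with $g_3g_2g_1=1$, and $N\ge4$ with $g_i^N=1$ for all $i$.

**Step 1: an equivariant bundle.** Let $\Delta$ be a triangle in the hyperbolic plane $\mathbf H$ with all angles $\pi/N$. Call its sides $L_i$ and its corners $z_i=L_i\cap L_{i+1}$, with indices mod 3. The reflections $r_i$ in the sides generate a group $\hat\Lambda$. Its orientation-preserving subgroup is
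$$\Lambda=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_i^N=\gamma_3\gamma_2\gamma_1=1\rangle,\qquad \gamma_i=r_{i+1}r_i.$$

Since $M$ is connected, there are smooth maps $f_i:L_i\to M$, constant near the ends, with $d(f_i(z_i),f_{i+1}(z_i))=X_i$. Define
$$\hat E=(\hat\Lambda\times\Delta\times\hat G)/\approx,\qquad(\gamma r_i,z,g)\approx(\gamma,z,s_{f_i(z)}g)\quad(z\in L_i).$$
The assignment $r_j\mapsto s_{f_j(z_i)}$, for $j=i,i+1$, defines a homomorphism $\rho_i$ on the dihedral stabilizer of $z_i$. Thus $(\gamma,z,g)\mapsto(\gamma z,\rho_i(\gamma)g)$ trivializes $\hat E$ near $z_i$. Collars give trivializations along the sides.

So $\hat E$ is a smooth $\hat\Lambda$-equivariant principal $\hat G$-bundle on $\mathbf H$. The triples satisfying "$\gamma\in\Lambda$ if and only if $g\in G$" form a $\Lambda$-invariant principal $G$-subbundle $E$.

**Step 2: a flat connection.** Let $\Lambda$ act on $E'=\mathbf H\times G$ through $\gamma_i\mapsto g_i$. On the fibres of both $E$ and $E'$ over $z_i$, the element $\gamma_i$ acts by an element of $C_{X_i}$. The two bundles are therefore equivariantly isomorphic near the orbits of the $z_i$.

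The rest of $\mathbf H/\Lambda$ is a pair of pants. Over it, isomorphisms are sections of a bundle with fibre $G$. A section on the boundary extends, because $\pi_0(G)=\pi_1(G)=0$. Hence $E\cong E'$ equivariantly, and $E$ has a $\Lambda$-invariant flat connection $A$.

**Step 3: an invariant semistable connection.** Connections on $E$ are the same as connections on $\hat E$. So $\hat\Lambda/\Lambda$ acts on the $\Lambda$-invariant connections by an affine involution $\iota$. Reflections reverse orientation, so the linear part of $\iota$ anticommutes with the Hodge star. We can therefore write $A=A_0+*a$, where $A_0=(A+\iota A)/2$ and the 1-form $a$ are both $\hat\Lambda$-invariant.

Choose a torsion-free normal subgroup $\Lambda_0$ of finite index in $\hat\Lambda$, contained in $\Lambda$. On the compact Riemann surface $\mathbf H/\Lambda_0$, consider $V=\operatorname{ad}E\otimes\mathbb C$ with the holomorphic structures
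$$\bar\partial_\zeta=\bar\partial_{A_0}+\zeta\operatorname{ad}(a^{0,1}),\qquad\zeta\in\mathbb C.$$
At $\zeta=\sqrt{-1}$ this is $\bar\partial_A$, which is semistable of degree zero because $A$ is flat and unitary.

Choose $F$ for $\bar\partial_A$ as in Faltings' criterion. The induced operators on $V\otimes F$ form a holomorphic Fredholm family that is invertible at one point. By the analytic Fredholm theorem, it is invertible off a discrete set. Hence for some real $\zeta$, the $\hat\Lambda$-invariant connection $A_0+\zeta a$ defines a semistable structure on $V$.

**Step 4: the triangle.** Run the Yang–Mills flow from $A_0+\zeta a$. By uniqueness, the flow and its limit are $\hat\Lambda$-invariant. The flow induces the Yang–Mills flow on $V$, so the limit is flat. The limit is gauge equivalent to a smooth connection by an $H^2$, hence continuous, gauge transformation. It therefore has a continuous parallel section $\psi:\mathbf H\to E$.

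By invariance, $\gamma\psi(z)=\psi(\gamma z)\rho(\gamma)$, with $\rho(\gamma)\in\hat G$ independent of $z$. Write $\psi(z_i)=(1,z_i,h_i)$ with $h_i\in G$. Then
$$\rho(r_j)=h_i^{-1}s_{f_j(z_i)}h_i\qquad(j=i,i+1).$$
So $\rho(r_j)=s_{a_j}$ for points $a_1,a_2,a_3\in M$ with $d(a_i,a_{i+1})=X_i$. This proves the first assertion.

Finally, $X\in\mathcal B$ means that $(X,X^*,Z)\in\mathcal P(M)$ for all $Z\in\mathcal A$. By convexity it suffices to test the vertices. ∎

## 3. Tools

For $X,Z\in\mathfrak a$, write $X\to Z$ ("$X$ reaches $Z$") if $D_Z\subset D_XD_{-X}$. For $X,Z\in\mathcal A$, this says that there are $a,b,c\in M$ with $d(a,b)=Z$ and $d(a,c)=d(b,c)=X$. By Theorem A, it is equivalent to $C_Z\subset C_XC_X^{-1}$, and
$$\{(X,Z)\in\mathcal A^2:X\to Z\}\ \text{ is convex.}\tag{2}$$
So a polytope in $\mathcal A$ lies in $\mathcal B$ once each of its vertices reaches each vertex of $\mathcal A$.

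**Lemma 1.** Let $\mathfrak g'\subset\mathfrak g$ be semisimple and $\theta$-stable, with $\mathfrak a\cap\mathfrak g'$ maximal abelian in $\mathfrak p\cap\mathfrak g'$. Suppose that $X'\to Z'$ in the simply connected pair of $\mathfrak g'$. If $Y,Y'\in\mathfrak a$ commute with $\mathfrak g'$ and $X'+Y\sim X'+Y'$, then
$$X'+Y\to Z'+Y-Y'.$$

*Proof.* Write $e^{\pi Z'}=k_1e^{\pi X'}k_2e^{-\pi X'}k_3$ with $k_i\in\exp(\mathfrak k\cap\mathfrak g')$. Then
$$e^{\pi(Z'+Y-Y')}=k_1e^{\pi(X'+Y)}k_2e^{-\pi(X'+Y')}k_3.\qquad∎$$

Usually we take $Y'=Y$. Two sources of $\mathfrak g'$ recur. One is the subalgebra generated by a closed subsystem of $\Sigma$. The other, for reduced $\Sigma$, is a *split subpair* with the same $\mathfrak a$ and the same $\Sigma$ [BT, Théorème 7.2].

Let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Lemma 1 has the following special cases.

**(a)** $X\to X-wX$ for $w\in W$. Take $\mathfrak g'=0$.

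**(b)** If $\Sigma$ is reduced and the roots $\gamma_i$ are strongly orthogonal, then $X\to\sum s_i\gamma_i^\vee$ whenever $|s_i|\le\|\gamma_i(X)\|$. Indeed, each root gives a sphere of dimension at least two. On it, two steps of length $\pi t$, with $0\le t\le1$, reach every distance up to $2\pi\|t\|$.

**(c)** In type BDI with $m\ge1$, we have $X\to Z$ if the indices can be partitioned into blocks of these kinds:

* *circles* $\{i\}$, with $z_i\in\{0,2x_i\}$;
* *pairs* $\{i,j\}$, with $z_i=z_j$ and $|z_i|\le\|x_i+x_j\|$;
* at most $m$ *spheres* $\{i\}$, with $|z_i|\le2\|x_i\|$.

For (c), take a block $\mathfrak{so}(4)$ for each pair. For each sphere take a block $\mathfrak{so}(3)$, using one of the $m$ spare dimensions. The circle coordinates form $Y$, and $Y'$ is obtained from $Y$ by sign changes.

The next two lemmas give necessary conditions. For $\lambda\in\mathfrak a^*$, put $N_\lambda(\xi)=\max_{w\in W}|\lambda(w\xi)|$.

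**Lemma 2.** Let $u\in\mathcal A$, and suppose that $\lambda$ vanishes at every point of $\mathcal A$ that $u$ reaches. (This is automatic for $u=0$.) If $X,Z\in\mathcal A$ and $X\to Z$, then
$$|\lambda(Z)|\le2N_\lambda(X-u).$$

*Proof.* We first show that $f=\lambda(d(o,\cdot))$ changes by at most $N_\lambda(\xi)$ along any $G$-translate of the segment $\exp(\pi t\xi)o$, $0\le t\le1$. The points $b$ with $d(o,b)\in\partial\mathcal A$ form a finite union of submanifolds of codimension at least two. By transversality and continuity, we may assume that the segment avoids them.

At $\exp(\pi H)o$, with $H$ interior to $\mathcal A$, identify the tangent space with $\mathfrak p$. The tangent space of the $K$-orbit is then $\mathfrak a^\perp$. So the derivative of $f$ along the segment has the form $\lambda(\operatorname{pr}_{\mathfrak a}\operatorname{Ad}(k)\xi)$. Kostant's theorem [K] states that $\operatorname{pr}_{\mathfrak a}\operatorname{Ad}(K)\xi=\operatorname{conv}(W\xi)$, which gives the bound. The same bound holds for the first argument of $d$, since $d(b,a)=-w_0d(a,b)$.

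Now let $d(a,b)=Z$ and $d(a,c)=d(b,c)=X$. Write $a=go$ and $c=g\exp(\pi X)o$, and put $a'=g\exp(\pi(X-u))o$. Then $d(a',c)=u$. Define $b'$ in the same way. By hypothesis $\lambda(d(a',b'))=0$. Moving $a'$ to $a$ and $b'$ to $b$ proves the lemma. ∎

**Lemma 3.** Let $u,Z\in\mathcal A$ with $u\to Z$. Suppose that $\tau=\operatorname{Ad}\exp(2\pi u)$ is an involution. Then the simple roots of $G$ that are black in the Satake diagram of $\tau$ vanish at $Z$.

*Proof.* Since $C_Z\subset C_uC_u^{-1}$, the class $C_Z$ contains an element $g\tau(g)^{-1}$. By the Cartan decomposition for $\tau$, this is conjugate to $\exp(2\pi H)$ with $H$ in the alcove of $(G,G^\tau)$. After conjugating $\tau$, that alcove is a slice of $\mathcal A_G$ on which the black roots vanish. Then $H=Z$. ∎

## 4. Classical root systems

### 4.1 Type $A_r$

Here $\mathcal B\subset\mathcal A^\Omega$, which is the barycentre. The barycentre lies in $\mathcal B$ in type AI by [P]. Split subpairs give the same for AII and EIV.

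### 4.2 Grassmannians

Take an orthonormal basis consisting of $\mathbf e_i,\mathbf f_i$ for $1\le i\le p$, and $m$ spare vectors. The plane $\exp(\pi X)o$ is spanned by the vectors $\cos(\pi x_i)\mathbf e_i+\sin(\pi x_i)\mathbf f_i$. Its principal angles with $o$ are $\pi\|x_i\|$.

Over $\mathbb C$ and $\mathbb H$ these angles determine $X\in\mathcal A$. Over $\mathbb R$ they determine it up to $x_1\mapsto1-x_1$ and, if $m=0$, up to $x_p\mapsto-x_p$.

*Necessity.* Let $X\in\mathcal B$. Over $\mathbb R$, first let $b$ be $a$ with its orientation reversed, and choose $c$ with $d(a,c)=d(b,c)=X$. The projections of $c$ to $a$ and to $b$ have opposite determinants, and both equal $\prod\cos\pi x_i$. So some $|x_i|=\frac12$, and the alcove inequalities force $x_1=\frac12$. If $m=0$, replace $x_p$ by $|x_p|$ in the next argument; its conclusion then gives $x_p=0$.

Over any of the three fields, now take $a\perp b$ and $d(a,c)=d(b,c)=X$. Let $P_a,P_b$ be the compressions to $c$ of the orthogonal projections onto $a,b$. Then $(1-P_b)-P_a$ is positive semidefinite of rank at most $m$.

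In decreasing order, $1-P_b$ has eigenvalues $\sin^2\pi x_i$, and $P_a$ has eigenvalues $\cos^2\pi x_{p+1-i}$. The min–max principle gives
$$x_i\ \ge\ \tfrac12-x_{p+1-i}\ \ge\ x_{i+m}$$
whenever the indices are in range. Thus $X\in Q_{p,m}$.

*Sufficiency.* Put $y_i=4x_i-1\in[-1,1]$. The remaining conditions defining $Q_{p,m}$ have the forms $y_i\ge y_j$, $y_i\ge-y_j$ and $y_i\le-y_j$. They are preserved, as is the condition $y_1=1$, when we apply to every coordinate the odd nondecreasing function
$$\phi_h(y)=\operatorname{sgn}(y)\,\mathbf 1_{|y|>h},\qquad 0<h<1.$$
Moreover $y=\int_0^1\phi_h(y)\,dh$. By (2), we may therefore assume that $X$ has $r$ coordinates $\frac12$, $s$ coordinates $\frac14$ and $t$ coordinates $0$, with $r+s+t=p$. The inequalities of $Q_{p,m}$ give $t\le r\le t+m$.

Let $c$ be spanned by

* $\mathbf e_i+\mathbf f_i$ for $s$ indices $i$,
* both $\mathbf e_i$ and $\mathbf f_i$ for $t$ other indices $i$,
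* $r-t$ of the spare vectors.

Then $\dim c=p$. Every vertex $v$ of $\mathcal A$, including $0$, has coordinates in $\frac12\mathbb Z$. So $\exp(\pi v)o$ is spanned by one vector from each pair $\{\mathbf e_i,\mathbf f_i\}$, and its principal angles with $c$ are exactly the $\pi x_i$.

These angles determine $X$ over $\mathbb R$ as well, because $x_1=\frac12$, and $x_p=0$ if $m=0$. Hence $d(\exp(\pi v)o,c)=X$ for every vertex $v$, and $X\in\mathcal B$.

### 4.3 DIII

Realize $M$ as one component of the space of maximal isotropic subspaces of $\mathbb C^n\oplus(\mathbb C^n)^*$. The map $c\mapsto c\oplus\operatorname{Ann}(c)$ embeds the Grassmannian of $p$-planes in $\mathbb C^n$ as a subpair with the same $\mathfrak a$ and $\Sigma$. Hence $Q_{p,m}\subset\mathcal B$.

This embedding also shows that isotropic subspaces at distance $X$ have principal angles $\pi y_k$, where $y$ is $(x_1,x_1,\dots,x_p,x_p)$ followed by $m$ zeros. Put $y'_k=\frac12-y_{n+1-k}$.

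Let $X\in\mathcal B$. Take $d(a,b)=(\frac12,\dots,\frac12)$ and $d(a,c)=d(b,c)=X$. The projections onto $b^\perp$ and onto $a$ differ by a difference of two projections of rank $m$. Compressing to $c$, min–max gives $y_k\ge y'_{k+m}$ and $y'_k\ge y_{k+m}$. For $m=0$ this says $y=y'$. For $m=1$ it gives
$$x_i=y_{2i-1}\ \ge\ y'_{2i}=\tfrac12-x_{p+1-i}\ \ge\ y_{2i+1},$$
and $y_{2i+1}=x_{i+1}$ for $i<p$. In both cases $X\in Q_{p,m}$.

### 4.4 CI

Let $X\in\mathcal B\subset\mathcal A^\Omega=Q_{n,0}$. View $Sp(n)$ as quaternionic matrices, and put $c=\operatorname{diag}(e^{2\pi ix_j})$. Since $X\to(\frac12,0,\dots,0)$, there is a unit vector $v\in\mathbb H^n$ such that $c'=(1-2vv^*)c$ is conjugate to $c$. Put $q=v^*cv$.

Comparing the real traces of $c'$ and $c$ gives $\operatorname{Re}q=0$. Comparing those of their squares gives
$$\sum_j|v_j|^2\cos4\pi x_j=\operatorname{Re}(v^*c^2v)=\operatorname{Re}(q^2)\le0.$$
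So some $x_j$ lies in $[\frac18,\frac38]$. On $Q_{n,0}$, this is equivalent to $x_{\lceil n/2\rceil}\le\frac38$.

Conversely, assume the stated condition, and group the indices into blocks $\{i,n+1-i\}$. The middle block reaches everything. For odd $n$ this is (b). For even $n$, the isomorphism $C_2\cong B_2$ sends the middle block to $(\frac12,2x_{n/2}-\frac12)\in Q_{2,1}$, and §4.2 applies.

By (b), each other block reaches $(0,0)$ and $(\frac12,\frac12)$. By Lemma 1, $X$ reaches every vertex $(\frac12,\dots,\frac12,0,\dots,0)$.

### 4.5 EVII, EIII and FII

The split subpair of EVII is $Sp(3)/U(3)$. So $\mathcal A^\Omega=Q_{3,0}\subset\mathcal B$, and equality follows.

For EIII and FII, use the compact duals of the standard inclusions $\mathfrak{su}(2,4)\subset\mathfrak e_{6(-14)}$ and $\mathfrak{su}(1,2)\subset\mathfrak f_{4(-20)}$. These preserve the restricted root systems $BC_2$ and $BC_1$. So $\mathcal B$ contains $Q_{2,2}=\{x_1+x_2\ge\frac12\}$ and $Q_{1,1}=\{x_1\ge\frac14\}$, respectively.

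The reverse inclusions follow from Lemma 2 with $u=0$, $\lambda=\sum x_i$ and all $z_i=\frac12$.

## 5. Exceptional root systems

### 5.1 $G_2$

Use coordinates $(a,b)=(\alpha(X),\beta(X))$. The alcove is $a,b\ge0$, $3a+2b\le1$. Its nonzero vertices are $u=(\frac13,0)$ and $v=(0,\frac12)$.

*Necessity.* Lemma 2 at the origin, with $\lambda=2\alpha+\beta$ and $Z=u$, gives $2a+b\ge\frac13$.

The centralizer of an element of $C_u$ is the stabilizer $SU(3)$ of a unit vector in $\mathbb R^7$. So any two elements of $C_u$ commute with the stabilizer of some orthonormal pair, which is a long root $SU(2)$. Hence $u\to Z$ forces some long root to be integral on $Z$.

For $Z\in\mathcal A$, (2) shows that also $u\to Z/2$. On $Z/2$ all positive roots take values in $[0,\frac12]$, so a long root vanishes there. This forces $\beta(Z)=0$. Lemma 2 with $\lambda=\beta$ and $Z=v$ now gives $\frac12\le2(1-3a-b)$.

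*Sufficiency.* We have $u=\frac13(2\alpha+\beta)^\vee$ and $2a+b\in[\frac13,\frac23]$. So $X\to u$ by (b).

We also have $v\sim\frac12\gamma^\vee\sim\frac14(\gamma^\vee+\delta^\vee)$ for the strongly orthogonal roots $\gamma=3\alpha+\beta$ and $\delta=\alpha+\beta$. The stated polygon has vertices
$$(\tfrac16,0),\quad(0,\tfrac13),\quad(0,\tfrac12),\quad(\tfrac16,\tfrac14),\quad(\tfrac14,0).$$
At the first, $\gamma=\frac12$. At the others, $\gamma$ and $\delta$ both lie in $[\frac14,\frac34]$. So each vertex reaches $v$ by (b).

### 5.2 $F_4$

For FI, EII, EVI and EIX, the long roots have multiplicity $1$ and the short roots have multiplicity $m=1,2,4,8$ respectively. The subsystem $B_4$ generates the BDI pair with parameters $(4,m)$, so (c) applies.

The nonzero vertices of $\mathcal A$ are
$$v_1=(\tfrac12,\tfrac12,0,0),\quad v_2=(\tfrac23,\tfrac13,\tfrac13,0),\quad v_3=(\tfrac34,\tfrac14,\tfrac14,\tfrac14),\quad v_4=(1,0,0,0).$$
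The polytope $R=\{X\in\mathcal A:x_1\ge\frac12\}$ has these four vertices together with
$$p_2=(\tfrac12,\tfrac14,\tfrac14,0),\quad p_3=(\tfrac12,\tfrac16,\tfrac16,\tfrac16),\quad p_4=(\tfrac12,0,0,0).$$
An element of $W$ sends $X$ to
$$Y=\tfrac12\ell_-(X)\,(1,1,1,1)+(x_2+x_3,\ x_2+x_4,\ x_3+x_4,\ 0).$$
For $X\in\mathcal A$ we have $y_1\ge y_2\ge y_3\ge y_4$, $y_1+y_2\le1$ and $y_3+y_4=x_1-x_2$. In particular, $v_3\sim(\frac12,\frac12,\frac12,0)$ and $v_4\sim(\frac12,\frac12,\frac12,\frac12)$.

**Step 1: the vertices of $R$.** We apply Lemma 1, using subsystems of the split subpair where needed.

* The points $v_1$ and $p_2$ lie in $\mathcal B$ by §4.2. So does $v_4$ when $m\ge4$.
* The point $v_2$ lies in $\mathcal B$. The roots $x_2-x_4$, $x_3+x_4$ and $\frac12(x_1\pm(x_2-x_3+x_4))$ are simple roots of $A_2\times A_2$, and all take the value $\frac13$ on it. So §4.1 applies.
* The point $v_3$ lies in $\mathcal B$. The root $x_3+x_4$ takes the value $\frac12$. In the orthogonal $C_3$, the coordinates are $\frac12(x_1+x_2,x_1-x_2,x_3-x_4)=(\frac12,\frac14,0)$, and §4.4 applies.
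* The point $p_3$ lies in $\mathcal B$. Apply §4.2 to its first two coordinates and (b) to $x_3+x_4$. It then reaches all $(z_1,z_2,s,s)$ with $|s|\le\frac13$, which include conjugates of all the $v_j$.
* By (a), $p_4$ reaches $v_1,v_3,v_4$, and $v_4$ reaches $v_4$.
* If $m\ge2$, two spheres applied to $(\frac12,\frac12,\frac12,\frac12)$ give $v_4\to v_1$.

**Step 2: hyperplane sections of $R$.** Let $X\in R$.

1. *If $\ell_+=\frac23$ or $x_1-x_2=\frac23$, then $X\to v_2$.* In either case $x_2\le\frac16$, and the strongly orthogonal roots $\ell_+/2$ and $x_1-x_2$ take values in $[\frac13,\frac23]$. By (b), $X\to\frac13(2,0,1,1)$.

2. *If $m=2$ and $\ell_-=\frac23$, then $X\to v_2$.* Here $\frac13=y_4\le y_3\le y_2\le\frac12$. Spheres $\{2\},\{3\}$ and circles elsewhere give $Y\to(0,\frac13,\frac13,\frac23)$.

3. *If $m=2$ and $x_1-x_2=\frac34$, then $X\to v_3$.* Here $y_1,y_2\in[\frac38,\frac58]$. Spheres $\{1\},\{2\}$ and the pair $\{3,4\}$ give $Y\to v_3$.

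4. *If $\ell_-=\frac12$, then $X\to v_1$.* Here $\frac14=y_4\le y_3\le\frac12$. The sphere $\{3\}$ and circles elsewhere give $Y\to(0,0,\frac12,\frac12)$.

5. *If $\ell_-=\frac12$, then $X\to v_3$.* This section has as vertices $p_4$, already treated, and three midpoints.

   * We have $\frac12(v_1+v_4)\sim(\frac12,\frac12,\frac14,\frac14)\to(0,\frac12,\frac12,\frac12)$, using one sphere and three circles.
   * We have $\frac12(v_3+v_4)\sim(\frac58,\frac38,\frac38,\frac38)\to(\frac14,\frac34,\frac14,\frac14)$, using a sphere, a circle and a pair.
   * For $\frac12(v_2+v_4)$, work in the split $C_3$ orthogonal to $x_3-x_4$. In its coordinates we need $(\frac12,\frac13,\frac1{12})\to(\frac12,\frac14,\frac14)$. By (2), this follows by averaging
   $$(\tfrac12,\tfrac14,0)\to(\tfrac12,\tfrac12,\tfrac12)\quad\text{and}\quad(\tfrac12,\tfrac5{12},\tfrac16)\to(\tfrac12,0,0).$$
   The first relation holds by §4.4. For the second, apply $C_2\cong B_2$ to the last two coordinates. There (c) gives $(\frac7{12},\frac14)\to(\frac12,\frac12)$, and this target is $(\frac12,0)$ in $C_2$ coordinates.

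**Step 3: sufficiency.** Each entry below defines a subpolytope of $R$.

| Target | $m=1$ | $m=2$ | $m=4,8$ |
|---|---|---|---|
| $v_1$ | $\ell_-\le\frac12$ | all of $R$ | all of $R$ |
| $v_2$ | $\ell_+\ge\frac23$, $x_1-x_2\le\frac23$ | $\ell_+\ge\frac23$, $\ell_-\le\frac23$ | $\ell_+\ge\frac23$ |
| $v_3$ | $\ell_-\le\frac12$ | $x_1-x_2\le\frac34$ | all of $R$ |
| $v_4$ | all of $R$ | all of $R$ | all of $R$ |

The lower bound on $\ell_+$ removes $p_4$, and each upper bound removes $v_4$. Every vertex of one of these subpolytopes is a surviving vertex of $R$ or lies on a cutting hyperplane. By Steps 1 and 2 it reaches the target, so by (2) the whole subpolytope does. Intersecting each column gives the set stated in Theorem B.

**Step 4: necessity.** Let $X\in\mathcal B$. Lemma 2 with $u=0$, $\lambda=x_1$ and $Z=v_4$ gives $x_1\ge\frac12$.

By (2), $\varepsilon X\to\varepsilon v_2$ for $0<\varepsilon\le1$. Let $\varepsilon$ tend to $0$. Compactness of $K$ and $-1\in W$ give
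$$v_2\in\operatorname{Ad}(K)X+\operatorname{Ad}(K)X.$$
The possible side lengths of triangles in $\mathfrak p$ depend only on the Coxeter complex of $(\mathfrak a,W)$ [KLM, Theorems 1.1 and 1.2]. So the same relation holds for FI, inside $\mathfrak f_4$.

The nonzero weights of the 26-dimensional representation of $\mathfrak f_4$ are the short roots. The third largest weight value on $v_2$ is $\frac23$, and the second largest on $X$ is $\ell_+/2$. Weyl's eigenvalue inequality $\lambda_3(A+B)\le\lambda_2(A)+\lambda_2(B)$ gives $\ell_+\ge\frac23$.

Now let $m\in\{1,2\}$. The involution $\operatorname{Ad}\exp(2\pi v_4)$ has a $(-1)$-eigenspace of dimension $16m$, so it has type FII or EIII respectively. Its black roots restrict to $x_2-x_3,\ x_3-x_4,\ x_4$ in the first case, and to $x_3-x_4,\ x_4$ in the second. By Lemma 3, if $v_4\to Z\in\mathcal A$ then $z_j=0$ for $j>m$.

So Lemma 2 applies with $u=v_4$. For all $X',Z\in\mathcal A$ with $X'\to Z$, it gives
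$$z_{m+1}+z_{m+2}\le2(1-x_1'+x_2'),\qquad z_{m+1}\le\max\{2(1-x'_1),\ 1-\ell_-(X')\}.\tag{3}$$
The first inequality, with $X'=X$ and $Z=v_{m+1}$, yields $x_1-x_2\le\frac{m+1}{m+2}$.

Let $X_0$ be the point of the edge $[v_3,v_4]$ with $\ell_-=\frac m{m+1}$. By Step 2, $X_0\to v_m$. Hence every $X'$ on the segment $[X_0,X]$ reaches $v_m$.

At $X_0$ we have $1-\ell_-=4(1-x_1)>0$. So near $X_0$, the maximum in (3) is its second term. Taking $Z=v_m$ gives $\ell_-(X')\le\frac m{m+1}=\ell_-(X_0)$ for $X'$ on the segment near $X_0$. By linearity, $\ell_-(X)\le\frac m{m+1}$.

### 5.3 $E_6$

Let $X\in\mathcal A^\Omega$. On $X$ we have $\alpha_1=\alpha_6$, $\alpha_2=\alpha_3=\alpha_5$ and $\alpha_1+2\alpha_2+\alpha_4=\frac13$. The roots
$$\alpha_1+\alpha_3+\alpha_4+\alpha_5,\qquad\alpha_2+\alpha_4+\alpha_5+\alpha_6$$
are simple roots of an $A_2$ subsystem, and both take the value $\frac13$. By §4.1 and Lemma 1, $X$ reaches their whole span.

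All $A_2$ subsystems of $E_6$ are conjugate. So $X$ also reaches the span of $\alpha_2$ and the highest root $\omega_2$. This span contains $\omega_4=2\omega_2-\alpha_2$, and hence the vertices $0$, $\omega_2/2$ and $\omega_4/3$. These represent all $\Omega$-orbits of vertices.

For a split pair, $\Omega$ acts on $\mathcal A$ as the centre of $G$ acts on conjugacy classes. Since $C_X$ is stable under the centre, so is $C_XC_X^{-1}$. Thus $X$ reaches every vertex, and $\mathcal B=\mathcal A^\Omega$.

### 5.4 $E_7$

Normalize the roots to have squared length $2$. Put
$$u=\omega_7/2,\qquad\mathfrak d=\operatorname{span}(\alpha_2,\ \alpha_4,\ \alpha_3+\alpha_5,\ \alpha_1+\alpha_6).$$
The space $\mathfrak d$ is the fixed space of the diagram symmetry of $E_6$. It has an orthonormal basis $e_1,\dots,e_4$ in which $\alpha_2,\alpha_4,\alpha_3,\alpha_1$ restrict to our simple roots of $F_4$. Its stabilizer in $W(E_6)$ induces $W(F_4)$ and fixes $u$.

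The roots lying in $\mathfrak d$ form $D_4=\{\pm e_i\pm e_j\}$. The space $\mathfrak d^\perp$ contains $u$ and is spanned by three orthogonal roots $\gamma_i$. Since $|u|^2=\frac38$ and $|\gamma_i(u)|\le\frac12$, all $|\gamma_i(u)|$ equal $\frac12$. By (b), $u$ reaches all of $\mathfrak d^\perp$ within this subsystem $A_1^3$.

The fixed space of $\Omega$ is given by $\alpha_1=\alpha_6$, $\alpha_3=\alpha_5$ and $\alpha_7+\tilde\alpha=1$, where $\tilde\alpha$ is the highest root. It equals $u+\mathfrak d$, and $\alpha_7(u+\xi)=\frac12-\xi_1$. So $\mathcal A^\Omega$ consists of the points $u+\xi$ with $\xi$ dominant for $F_4$ and $\xi_1\le\frac12$. We must show that $\mathcal B$ is the part where $\xi_1\ge\frac14$.

*Necessity.* The involution $\operatorname{Ad}\exp(2\pi u)$ has type EVII, with black roots $\alpha_2,\dots,\alpha_5$. By Lemma 3, Lemma 2 applies to $\lambda=2\alpha_2+\alpha_3+2\alpha_4+\alpha_5$, which has squared length $4$.

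Every $W$-conjugate of $\lambda$ projects to a vector of squared length at most $4$ in the weight lattice of $D_4$. Each such vector is a sum of at most two short roots of $F_4$. Hence $N_\lambda(\xi)\le2\xi_1$. Taking $Z=\omega_2/2$ gives $1\le4\xi_1$.

*Sufficiency.* The subsystem spanned by $\alpha_2,\dots,\alpha_5$ is conjugate to the $D_4$ in $\mathfrak d$. The only vertices of $\mathcal A$ with nonzero projection to its span are $\omega_2/2$, $\omega_3/3$, $\omega_5/3$ and $\omega_4/4$. So every vertex is $W$-conjugate to a point of $\mathfrak d^\perp+\zeta$, where
$$\zeta\in\{0,\ \tfrac12e_1,\ \tfrac13e_1,\ \tfrac14(e_1+e_4)\}.$$

The stated polytope has the eight vertices $u+\xi$ with $\xi=\eta/2$ or $\eta/4$, where
$$\eta\in\{(1,0,0,0),\ (1,1,0,0),\ (1,\tfrac12,\tfrac12,0),\ (1,\tfrac13,\tfrac13,\tfrac13)\}.$$
Apply (b) to the roots $\gamma_1,\gamma_2,\gamma_3,e_1+e_4,e_1-e_4$. At seven of these vertices $\|\xi_1\pm\xi_4\|\ge\frac14$, so all four sets $\mathfrak d^\perp+\zeta$ are reached.

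At the remaining vertex, $\xi=(\frac14,\frac1{12},\frac1{12},\frac1{12})$, the two values are $\frac13$ and $\frac16$. This handles every $\zeta$ except $\frac12e_1$. For that one, apply Lemma 1 to $A_1^3$, with $X'=u$, $Y=\xi$, and $Y'$ obtained from $\xi$ by negating $\xi_1$. This sign change lies in $W(F_4)$, so $u+Y\sim u+Y'$, and $Y-Y'=\frac12e_1$.

This completes the proof of Theorem B. ∎
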